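\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Explicit formulas for all periods]{Explicit formulas for all periods \\ of a Drinfeld module}
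\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit formula for a basis of the period lattice of a Drinfeld module, with no condition on its rank or its coefficients. The formula starts from the $T$-torsion, and it is built from convergent determinants of sums over shadowed partitions and from finitely many Artin--Schreier roots. For every Newton polygon we show that the number of roots is the least possible, and we determine the largest degree of the period field over the $T$-torsion field.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we compute the whole period lattice of an arbitrary Drinfeld module from its $T$-torsion. The model for such a result is the product formula of Carlitz~\cite{Carlitz} in rank one. El-Guindy and Papanikolas~\cite{EP13} expressed the exponential and the logarithm in any rank as sums over shadowed partitions, and in rank two they derived formulas for periods. These give a basis of the lattice when the $\jmath$-invariant is not too large, and only one period otherwise. We remove both the restriction on the rank and the restriction on the coefficients, and we prove that the resulting formula extracts as few roots as possible.

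Let $q$ be a power of a prime $p$, let $\A=\F_q[T]$ and $\K_\infty=\F_q((1/T))$, and let $\C_\infty$ be the completion of an algebraic closure of $\K_\infty$. We write $\deg=-v$, where $v$ is the valuation with $v(T)=-1$. Let $\tau$ be the $q$-th power map, and let $\phi$ be the Drinfeld module of rank $r$ given by
\begin{equation}\label{phi}
\phi_T=T+A_1\tau+\dots+A_r\tau^r,\qquad A_i\in\C_\infty,\quad A_r\neq0.
\end{equation}
Its exponential $e_\phi$ satisfies $e_\phi(Tz)=\phi_T(e_\phi(z))$, and the kernel of $e_\phi$ is the \emph{period lattice} $\La$. We have $e_\phi=e_\La$, where for any $\F_q$-subspace $U$ of a lattice we put
\[
e_U(z):=z\prod_{0\neq\la\in U}\Bigl(1-\frac z\la\Bigr),\qquad\text{so that}\qquad \frac1{e_U(z)}=\sum_{\la\in U}\frac1{z+\la}.
\]
The logarithm $\log_\phi(z)=\sum\beta_nz^{q^n}$ inverts $e_\phi$ on the largest open disc about $0$ that contains no nonzero period. (See \cite[Ch.~4]{Goss} for these facts.) If $\delta$ is a point of $\phi[T]=\ker\phi_T$ in this disc, then $T\log_\phi(\delta)$ is a period. In rank two this produces a basis of $\La$ exactly when $v(\jmath)>-q^2$, where $\jmath=A_1^{q+1}/A_2$ \cite[Thm.~5.3]{EP13}.

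The closest later work is that of Khaochim and Papanikolas~\cite{KP}. In any rank they obtain a basis of $\La$, and a product expansion for a rigid analytic trivialization, from $T^N$-torsion points chosen inside the disc of convergence. These points are the input to their formulas. They are found by repeatedly solving equations $\phi_T(x)=\xi$ of degree $q^r$, and the level $N$ is unbounded as $\phi$ varies. Maurischat~\cite{Maurischat} and Gekeler~\cite{Gekeler} showed that the degree of the period field is also unbounded, so that no formula in terms of $\phi[T]$ can avoid roots altogether. Maurischat gave upper and lower bounds for this degree in rank two, and Gekeler placed the Galois group inside an explicit block triangular group in any rank. In rank two, Asayama and Huang~\cite{AH} determined the wild ramification when the normalized valuation of $\jmath$ is prime to $p$.

Our approach is to use the logarithm series at the $T$-torsion points even where it diverges. In \S2 we recall how the degrees $d_1\le\dots\le d_r$ of the successive minima of $\La$ are read from the Newton polygon of $\phi_T$, and in \S3 we relate shadowed partitions to two dual families of generating functions. In \S4 we show that Moore determinants of the partial sums of a deformed logarithm always converge, at a rate independent of $\phi$ (Theorem~\ref{det}). In \S5 we deduce our main result (Theorem~\ref{main}). For every $\phi$, a basis of $\La$ is given by
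\[
\omega_1=T\log_\phi(\delta_1),\qquad \omega_j=-\sum_{i<j}\sum_{k\ge0}x_{ijk}T^k\omega_i\quad(2\le j\le r),
\]
where $\delta_1$ is a smallest nonzero point of $\phi[T]$ and the $x_{ijk}$ are explicit. Exactly
\[
M=\sum_{i<j}\lfloor d_j-d_i\rfloor
\]
of them are Artin--Schreier roots, which may be chosen arbitrarily, and the others are quotients of determinants or convergent series. In \S6 we eliminate the torsion points as well when the Newton polygon has $r$ edges (Theorem~\ref{coeff}). In \S7 we show that in rank two the missing period is the divergent series $T\log_\phi(\delta_2)$ corrected by finitely many counterterms (Theorem~\ref{ranktwo}). Finally, in \S8 we prove that $M$ cannot be lowered for any Newton polygon, and we find the exact maximum of the degree of the period field over local fields (Theorems~\ref{generic} and~\ref{local}). Optimality is meant here for the family of all modules with a given polygon, since a particular module may have a smaller period field.

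Artin--Schreier equations in the Tate algebra were used for analytic continuation by Furusho~\cite{Furusho}, and for Drinfeld logarithms by Chen~\cite{Chen}. Chen's continuation uses a rigid analytic trivialization, which is the object that we have to construct. The method of \S5 is a difference analogue of the classical reduction of order, and that of \S6 is modeled on Hadamard's use of Hankel determinants to locate poles.

\textbf{A note on notation.} We let $\T$ be the Tate algebra of series $h=\sum c_kt^k$ with $c_k\in\C_\infty$ and $c_k\to0$. For such a series $\deg h:=\max_k\deg c_k$, which is not the degree in $t$, and limits in $\T$ refer to the corresponding norm. For $n\in\Z$ we set $h^{(n)}:=\sum c_k^{q^n}t^k$.

\section{Moore determinants and reduced bases}
Let $F$ be $\F_q$ or $\K_\infty$. Nonzero elements $x_i\in\C_\infty$ are \emph{orthogonal over $F$} if $\deg\sum c_ix_i=\max\deg(c_ix_i)$ for all finite combinations with $c_i\in F$. For $h_1,\dots,h_k\in\T$ we set
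\[
\cM(h_1,\dots,h_k):=\det\bigl(h_j^{(m)}\bigr)_{0\le m\le k-1,\ 1\le j\le k}.
\]
We also set $\mu(y_1,\dots,y_k):=\max_\sigma\sum_lq^{l-1}y_{\sigma(l)}$, where $\sigma$ runs over all permutations. The maximum is attained at the increasing arrangement, and $\mu$ is strictly increasing in each variable.

\begin{lemma}\label{moore}
We have $\deg\cM(h_1,\dots,h_k)\le\mu(\deg h_1,\dots,\deg h_k)$. Suppose that the $h_j(0)$ are orthogonal over $\F_q$ and that $\deg(h_j-h_j(0))<\deg h_j(0)$ for all $j$. Then equality holds, and
\[
\cM(h_1,\dots,h_k)=\cM(h_1(0),\dots,h_k(0))\,(1+g),\qquad\deg g<0.
\]
In particular the determinant is then a unit of $\T$.
\end{lemma}

\begin{proof}
The inequality follows by expanding the determinant. For orthogonal constants of increasing degree, equality follows from Moore's formula \cite[\S1.3]{Goss},
\[
\cM(x_1,\dots,x_k)=\prod_{l=1}^k\ \prod_{c_1,\dots,c_{l-1}\in\F_q}(x_l+c_{l-1}x_{l-1}+\dots+c_1x_1).
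\]
The rest follows from multilinearity and the strict monotonicity of $\mu$.
\end{proof}

An $\F_q$-basis of $\phi[T]$, or an $\A$-basis of $\La$, is called \emph{reduced} if its degrees are nondecreasing and it is orthogonal over $\F_q$, respectively over $\K_\infty$. One obtains such a basis by successively choosing an element of least degree outside the span of the previous ones. The degrees $d_1\le\dots\le d_r$ of a reduced basis of $\La$ depend only on $\La$ (see \cite[\S1]{Gekeler}). For real $y$ set
\begin{equation}\label{Psi}
\begin{split}
\Psi(y)&:=y+\sum_{0\ne\la\in\La}\max(0,\,y-\deg\la),\\
\nu(y)&:=\#\{\la\in\La:\deg\la\le y\}=\prod_{i=1}^rq^{\max(0,\lfloor y-d_i\rfloor+1)}.
\end{split}
\end{equation}
Thus $\Psi$ is continuous and piecewise linear, with right derivative $\nu\ge1$. We put
\[
N_{ij}:=\lfloor d_j-d_i\rfloor\quad(i<j),\qquad M:=\sum_{i<j}N_{ij}.
\]
Let $G$ be the group of upper unitriangular matrices $g$ such that $g_{ij}\in T\A$ and $\deg g_{ij}\le N_{ij}$ for $i<j$. It has order $q^M$.

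A \emph{lift} of a reduced basis $\delta_1,\dots,\delta_r$ of $\phi[T]$ is a reduced basis $\omega=(\omega_1,\dots,\omega_r)$ of $\La$ with $e_\phi(\omega_j/T)=\delta_j$ for all $j$. The next lemma is essentially due to Gekeler (see \cite{Gekeler}), and we include the short proof.

\begin{lemma}\label{lift}
\begin{enumerate}
\item For $z\neq0$ we have $\deg e_\phi(z)\le\Psi(\deg z)$, with equality if $z$ has least degree in $z+\La$.
\item Every reduced basis of $\phi[T]$ has a lift $\omega$, and $\deg\delta_j=\Psi(d_j-1)$.
\item The lifts are exactly the bases $\omega g$ with $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the product for $e_\La$, since $\deg(z-\la)\le\max(\deg z,\deg\la)$, with equality for all $\la$ when $z$ has least degree in its coset.

For (ii), take any reduced basis $\omega'$ of $\La$. The map $\la\mapsto e_\phi(\la/T)$ is an isomorphism from $\bigoplus\F_q\omega_i'$ to $\phi[T]$. By (i) it transforms degrees by the strictly increasing function $\Psi(y-1)$. So the preimages $\omega_j$ of the $\delta_j$ form an $\A$-basis of $\La$ that is orthogonal over $\F_q$ and has nondecreasing degrees. Write $\omega'_i=\sum_jc_{ji}\omega_j$ with $c_{ji}\in\F_q$. Then $c_{ji}\ne0$ implies $\deg\omega_j\le\deg\omega_i'$. If $z=\sum a_i'\omega_i'=\sum a_j\omega_j$ with coefficients in $\K_\infty$, then $a_j=\sum_ic_{ji}a'_i$, and hence $\deg(a_j\omega_j)\le\deg z$. Thus $\omega$ is reduced.

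The $j$-th member of another lift differs from $\omega_j$ by an element of $T\La$ of degree at most $d_j$, so that lift has the form $\omega g$ with $g\in G$. Conversely, $g$ and $g^{-1}$ do not increase $\max(\deg a_i+d_i)$ on $\K_\infty^r$, so $\omega g$ is reduced and is a lift.
\end{proof}

\begin{remark}\label{dj}
Let $\Psi_{j}$ be the function \eqref{Psi} for the lattice $\A\omega_1+\dots+\A\omega_j$, with $\Psi_0(y)=y$. It depends only on $d_1,\dots,d_j$. Since $\Psi=\Psi_{j-1}$ for $y\le d_j$, we have
\[
d_j=1+\Psi_{j-1}^{-1}(\deg\delta_j).
\]
The numbers $\deg\delta_j$ are the slopes of the Newton polygon of $\phi_T$. So the $d_j$, the $N_{ij}$ and $M$ are computed from $v(A_1),\dots,v(A_r)$ alone.
\end{remark}

\section{Shadowed partitions and generating functions}
Following \cite[\S2]{EP13}, let $P_r(n)$ be the set of \emph{shadowed partitions} of $n$. These are the tuples $(S_1,\dots,S_r)$ of sets of integers such that the sets $S_i+j$, for $1\le i\le r$ and $0\le j<i$, partition $\{0,\dots,n-1\}$. For $n\ge0$ define
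\begin{equation}\label{bn}
b_n(t):=\frac1{T-t}\sum_{(S_1,\dots,S_r)\in P_r(n)}\ \prod_{i=1}^r\prod_{j\in S_i}\frac{A_i^{q^j}}{t-T^{q^{i+j}}}\ \in\T.
\end{equation}
Thus $b_0=1/(T-t)$. The rational functions $(T-t)b_n$ were introduced in \cite{EP14}. Their values at $t=T$ are the coefficients $\beta_n$ of $\log_\phi$, by \cite[Thm.~3.3]{EP13}.

From now on we fix a reduced basis $\delta_1,\dots,\delta_r$ of $\phi[T]$. To a lift $\omega$ we attach two families of series. They will appear in the proofs but are not needed to evaluate our formulas. The first consists of the generating functions of Anderson~\cite{Anderson},
\[
f_\la:=\sum_{k\ge0}e_\phi\Bigl(\frac{\la}{T^{k+1}}\Bigr)t^k\quad(\la\in\La),\qquad f_j:=f_{\omega_j}.
\]
The definition gives $f_{a\la}=a(t)f_\la$ for $a\in\A$, and
\begin{equation}\label{feq}
(t-T)f_j=\sum_{k=1}^rA_kf_j^{(k)},\qquad \bigl((T-t)f_j\bigr)\big|_{t=T}=\omega_j.
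\end{equation}
For the second identity, note that the partial sums telescope to $T^{k+1}e_\phi(\omega_j/T^{k+1})$. By Lemma~\ref{lift}(i), the coefficient of $t^k$ in $f_j$ has degree $\Psi(d_j-k-1)$. In particular
\begin{equation}\label{fsize}
f_j(0)=\delta_j,\qquad\deg(f_j-\delta_j)\le\deg\delta_j-1.
\end{equation}

For the second family, let $\chi:\La\to\F_q$ be $\F_q$-linear and set
\[
\eta(\chi):=-\sum_{0\ne\la\in\La}\frac{\chi(\la)}\la.
\]
These sums, and the identities in the next two lemmas, belong to the duality theory developed by Poonen~\cite{Poonen}, Pellarin~\cite{Pellarin12} and Ferraro~\cite{Ferraro}. We give direct proofs, since we need exact degrees.

\begin{lemma}\label{eta}
Let $\chi\ne0$, and let $m(\chi)$ be the least degree of a period $\la$ with $\chi(\la)\ne0$. Then $\deg\eta(\chi)=-\Psi(m(\chi))$. The function $g_\chi:=\eta(\chi)e_{\ker\chi}$ agrees with $\chi$ on $\La$ and satisfies
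\[
g_\chi-g_\chi^q=\eta(\chi)\,e_\La.
\]
\end{lemma}

\begin{proof}
Choose $\la_0$ of degree $m(\chi)$ with $\chi(\la_0)=1$. Then
\[
\eta(\chi)=-(q-1)\sum_{\chi(\la)=1}\frac1\la=\frac1{e_{\ker\chi}(\la_0)}.
\]
The element $\la_0$ has least degree in $\la_0+\ker\chi$, and $\ker\chi$ contains every period of smaller degree. So the product for $e_{\ker\chi}(\la_0)$ has degree $\Psi(m(\chi))$. Also $g_\chi(\la_0)=1$, and therefore $g_\chi=\chi$ on $\La$. The two sides of the last identity are entire functions with the same simple zeros and the same linear term.
\end{proof}

Let $\chi_{ik}(\sum a_j\omega_j)$ be the coefficient of $T^k$ in $a_i$, and set
\[
\eta_{ik}:=\eta(\chi_{ik}),\qquad\zeta_i:=\sum_{k\ge0}\eta_{ik}t^k.
\]
For a finite combination $\chi=\sum c_{ik}\chi_{ik}$ we have $m(\chi)=\min\{d_i+k:c_{ik}\ne0\}$. Hence
\begin{equation}\label{etasize}
\text{the $\eta_{ik}$ are orthogonal over $\F_q$, and }\deg\eta_{ik}=-\Psi(d_i+k).
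\end{equation}

\begin{lemma}\label{dual}
We have
\[
\sum_{i=1}^rf_i\,\zeta_i^{(n)}=\begin{cases}0,&\text{if $-r<n<0$,}\\ b_n,&\text{if $n\ge0$.}\end{cases}
\]
\end{lemma}

\begin{proof}
Since $\zeta_i=-\sum a_i(t)/\la$, summed over $\la=\sum a_j\omega_j\neq0$, we have
\[
\sum_if_i^{(m)}\zeta_i=-\sum_{\la\ne0}f_\la^{(m)}/\la.
\]
Put $a=T^{k+1}$ and sum over the cosets of $a\La$. The coefficient of $t^k$ on the right is then
\[
-\frac1a\sum_{0\ne x\in\ker\phi_a}x^{q^m-1}.
\]
For $m=0$ this is $T^{-k-1}$. For $1\le m\le r-1$ it is zero, because the $s$-th power sum of a finite $\F_q$-space $U$ vanishes for $0<s<\#U-1$, as one sees by expanding $1/e_U$ at infinity. Twisting by $-m$ proves the lemma for $-r<n\le0$.

Denote the left side by $b_n'$. By \eqref{feq} we have $(t-T)b'_n=\sum_{k=1}^rA_k(b'_{n-k})^{(k)}$. The functions \eqref{bn}, extended by zero for $n<0$, satisfy the same recursion for $n\ge1$. Indeed, the shadowed partitions of $n$ with $0\in S_k$ arise from those of $n-k$ by translating by $k$ and adjoining $0$ to $S_k$. The lemma follows by induction.
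\end{proof}

\section{Determinants of truncated logarithms}
For $n\ge0$ and $1\le j\le r$ define the rational functions
\begin{equation}\label{ell}
\ell_{j,n}:=\delta_j+t\sum_{m=0}^{n-1}b_m\,\delta_j^{q^m}.
\end{equation}
The value of $(T-t)\ell_{j,n}$ at $t=T$ is a partial sum of $T\log_\phi(\delta_j)$. In general the sequence $\ell_{j,n}$ diverges, and we begin by describing how.

Let $\Upsilon:=(f_j^{(m)})$, with rows $0\le m\le r-1$ and columns $1\le j\le r$. This is the rigid analytic trivialization of Pellarin \cite[\S4.2]{Pellarin08}. By \eqref{fsize} and Lemma~\ref{moore} its leading principal minors are units of $\T$. Set $X:=\Upsilon^{-1}\Upsilon(0)$, and let $I$ be the identity matrix.

\begin{lemma}\label{X}
For all $i,j$ and all $n\ge0$ we have
\begin{enumerate}
\item $X_{ij}^{(1)}-X_{ij}=t\,\zeta_i\,\delta_j$;
\item $\ell_{j,n}=\sum_if_iX_{ij}^{(n)}$;
\item $\deg(X_{ij}-I_{ij})\le\deg\delta_j-\deg\delta_i-1$.
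\end{enumerate}
\end{lemma}

\begin{proof}
By definition $\sum_if_i^{(m)}X_{ij}=\delta_j^{q^m}$ for $0\le m\le r-1$. Twisting gives $\sum_if_i^{(m)}X_{ij}^{(1)}=\delta_j^{q^m}$ for $1\le m\le r$, and then \eqref{feq} gives
\[
\sum_if_iX_{ij}^{(1)}=\frac1{t-T}\sum_{k=1}^rA_k\delta_j^{q^k}=\delta_j+\frac{t\delta_j}{T-t}.
\]
So the $j$-th column of $\Upsilon(X^{(1)}-X)$ has first entry $t\delta_j/(T-t)$ and all other entries zero. By Lemma~\ref{dual}, $\Upsilon$ maps the column $(t\zeta_i\delta_j)_i$ to the same vector, and (i) follows. Part (ii) holds for $n=0$, and it follows for all $n$ from (i) and Lemma~\ref{dual}.

For (iii), put $Y=X_{ij}-I_{ij}$ and $c=\deg\delta_j-\deg\delta_i-1$. Since $\deg\zeta_i=-\Psi(d_i)\le-\deg\delta_i-1$, part (i) gives $\deg(Y^{(1)}-Y)\le c$. If $c\ge0$, this forces $\deg Y\le c$. Suppose that $c<0$. By Cramer's rule,
\[
Y=\cM(f_1,\dots,\delta_j-f_j,\dots,f_r)/\cM(f_1,\dots,f_r),
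\]
with $\delta_j-f_j$ in the $i$-th place. As $\deg(\delta_j-f_j)<\deg f_i$ by \eqref{fsize}, Lemma~\ref{moore} gives $\deg Y<0$. Hence $\deg Y=\deg(Y^{(1)}-Y)\le c$.
\end{proof}

\begin{theorem}\label{det}
Let $\delta_1,\dots,\delta_r$ be a reduced basis of $\phi[T]$. For $1\le k\le r$ and $n\ge k-1$ set
\[
W_{k,n}:=\det\bigl(\ell_{j,n-m}^{(m)}\bigr)_{0\le m\le k-1,\ 1\le j\le k}.
\]
Then $W_k:=\lim_{n\to\infty}W_{k,n}$ exists and is a unit of $\T$, and
\[
\deg\bigl(W_{k,n}/W_k-1\bigr)\le-q^n.
\]
For every lift we have $W_k=\cM(f_1,\dots,f_k)$.
\end{theorem}

\begin{proof}
Fix a lift. For $J=\{i_1<\dots<i_k\}$ let $F_J=\cM(f_{i_1},\dots,f_{i_k})$, and let $X_J$ be the minor of $X$ with rows $J$ and columns $J_0=\{1,\dots,k\}$. By Lemma~\ref{X}(ii) we have $\ell_{j,n-m}^{(m)}=\sum_if_i^{(m)}X_{ij}^{(n)}$, so the Cauchy--Binet formula gives
\[
W_{k,n}=\sum_JF_J\,X_J^{(n)}.
\]
By Lemma~\ref{X}(iii), the matrix $(\delta_iX_{ij}/\delta_j)$ differs from $I$ by entries of degree at most $-1$. Hence $\deg(X_{J_0}^{(n)}-1)\le-q^n$. For $J\ne J_0$ put $u_l=\deg\delta_{i_l}-\deg\delta_l\ge0$. The same observation and Lemma~\ref{moore} give
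\[
\deg X_J\le-1-\sum_lu_l,\qquad\deg(F_J/F_{J_0})\le\sum_lq^{l-1}u_l.
\]
Since $n\ge k-1$, it follows that $\deg(F_JX_J^{(n)}/F_{J_0})\le-q^n$. Thus $\deg(W_{k,n}/F_{J_0}-1)\le-q^n$, which proves the theorem.
\end{proof}

\section{Computing the periods in arbitrary rank}
We now recover the $f_j$ from their Moore determinants. Put $W_0:=1$ and
\begin{equation}\label{R}
R_j:=\frac{W_j\,W_{j-2}^{(1)}}{W_{j-1}\,W_{j-1}^{(1)}},\qquad2\le j\le r.
\end{equation}
Fix a lift. Since $W_{j-1}$ is a unit, there are unique $V_{1j},\dots,V_{jj}\in\T$ with $V_{jj}=1$ and
\begin{equation}\label{Vdef}
\sum_{i=1}^jf_i^{(m)}V_{ij}=0,\qquad0\le m\le j-2.
\end{equation}
Expansion by cofactors gives
\begin{equation}\label{cramer}
V_{ij}=(-1)^{j-i}\,\frac{\cM(f_1,\dots,\widehat{f_i},\dots,f_j)}{W_{j-1}},\qquad\sum_{i=1}^jf_i^{(j-1)}V_{ij}=\frac{W_j}{W_{j-1}}.
\end{equation}

\begin{lemma}\label{AS}
For $i<j$ we have $V_{ij}-V_{ij}^{(1)}=R_jV_{i,j-1}^{(1)}$.
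\end{lemma}

\begin{proof}
Multiply each side by $f_i^{(m)}$ and sum over $i<j$. By \eqref{Vdef}, \eqref{cramer} and their twists, both sums are $0$ for $1\le m\le j-2$, and both are $W_j/W_{j-1}$ for $m=j-1$. The matrix $(f_i^{(m)})_{1\le m,i\le j-1}$ has the unit determinant $W_{j-1}^{(1)}$, and the result follows.
\end{proof}

This equation determines each coefficient of $V_{ij}$ only up to an element of $\F_q$. The next proposition identifies exactly which coefficients are small, and so are determined uniquely.

\begin{proposition}\label{size}
Let $i<j$ and write $V_{ij}=\sum_kx_{ijk}t^k$. Then
\[
\deg x_{ijk}=\frac{\Psi(d_j)-\Psi(d_i+k)}q\ge0\quad\text{for $k\le N_{ij}$},\qquad\deg x_{ijk}<0\quad\text{for $k>N_{ij}$}.
\]
Furthermore $V_{ij}$ converges at $t=T$.
\end{proposition}

\begin{proof}
\textbf{Step 1: passing to the $\zeta_i$.} Fix $j$. For $1\le i\le r$ let $Z_i$ be the determinant whose rows are
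\[
\bigl(\zeta_i^{(-l)},\ \zeta_{j+1}^{(-l)},\dots,\zeta_r^{(-l)}\bigr),\qquad1\le l\le r-j+1.
\]
Then $Z_i=0$ for $i>j$. If $0\le m\le j-2$, then $1\le m+l\le r-1$, so $\sum_if_i^{(m)}\zeta_i^{(-l)}=0$ by Lemma~\ref{dual}. Hence $\sum_{i\le j}f_i^{(m)}Z_i=0$. We shall see that $Z_j$ is a unit, and then $V_{ij}=Z_i/Z_j$ by uniqueness in \eqref{Vdef}.

For real numbers $y_j,\dots,y_r$ with increasing arrangement $y_{(1)}\le y_{(2)}\le\cdots$, set
\[
\Phi(y_j,\dots,y_r):=\sum_lq^{-l}\Psi(y_{(l)}).
\]
For $i\le j$, multilinearity expresses $Z_i$ as a sum of monomials indexed by integers $a_j,\dots,a_r\ge0$. Each is $t^{a_j+\dots+a_r}$ times the determinant formed from $\eta_{i,a_j},\eta_{j+1,a_{j+1}},\dots,\eta_{r,a_r}$. Up to sign this is a $q^{r-j+1}$-th root of a Moore determinant. By \eqref{etasize} and Lemma~\ref{moore} its degree is exactly
\begin{equation}\label{term}
-\Phi(d_i+a_j,\ d_{j+1}+a_{j+1},\dots,d_r+a_r).
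\end{equation}

\textbf{Step 2: the growth of $\Phi$.} Let $Q\ge q$ be the number of elements of $\A\omega_1+\dots+\A\omega_{j-1}$ of degree at most $d_j$. Consider points with $y_h\ge d_h$ for all $h>j$. We claim that, for any $h\geq j$ with $y_h\ge d_h$, the right derivative of $\Phi$ in $y_h$ is at least $Q$. This derivative is $q^{-l}\nu(y_h)$, where $l$ is the number of $h'\ge j$ with $y_{h'}\le y_h$. Each such $h'$ has $d_{h'}\le y_h$, and also $d_j\le y_h$. Therefore $\nu(y_h)\ge q^lQ$, which proves the claim.

Set $\gamma(y):=\Phi(d_j,\dots,d_r)-\Phi(y,d_{j+1},\dots,d_r)$. This function is decreasing, and
\begin{equation}\label{gamma}
\gamma(y)=\frac{\Psi(d_j)-\Psi(y)}q\quad\text{for $y\le d_j$},\qquad\gamma(y)\le Q(d_j-y)\quad\text{for $y\ge d_j$}.
\end{equation}
If $a\ge0$ is an integer and $d_1\le y<d_j-a$, then $q^a\nu(y)\le\nu(y+a)\le Q$ by \eqref{Psi}. It follows that
\begin{equation}\label{gammaQ}
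\gamma(d_1)=\frac1q\int_{d_1}^{d_j}\nu(y)\,dy<\frac Qq\sum_{a\ge0}q^{-a}\le Q.
\end{equation}

\textbf{Step 3: the coefficients.} By \eqref{term} and Step 2, the coefficient of $t^k$ in $Z_j/Z_j(0)$ has degree at most $-Qk$. So $Z_j$ is a unit, and $Z_j(0)/Z_j$ satisfies the same bounds. Now multiply this series by the expansion of $Z_i/Z_j(0)$. We find that $x_{ijk}$ is a finite sum of terms, each of degree at most
\[
\gamma(d_i+a_j)-Q(k-a_j)\qquad\text{for some $0\le a_j\le k$}.
\]
There is just one term with $a_j=k$, and its degree is exactly $\gamma(d_i+k)$. All the other terms have negative degree, by \eqref{gammaQ}. The assertions on $\deg x_{ijk}$ now follow from \eqref{gamma}.

Finally, \eqref{gamma} and \eqref{gammaQ} give $\gamma(y)\le Q(1+d_j-y)$ for all $y\ge d_1$. Hence $\deg x_{ijk}\le Q(1+d_j-d_i-k)$. Since $Q\ge2$, the series converges at $t=T$.
\end{proof}

We are ready for the main theorem. Its only input is the basis $\delta_1,\dots,\delta_r$, from which the $N_{ij}$ are given by Remark~\ref{dj} and the $R_j$ by Theorem~\ref{det} and \eqref{R}.

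\begin{theorem}\label{main}
Let $\phi$ be any Drinfeld module of rank $r$ over $\C_\infty$, and let $\delta_1,\dots,\delta_r$ be a reduced basis of $\phi[T]$. Put $V_{jj}=1$. For $j=2,\dots,r$ in turn and for $i<j$, write $R_jV_{i,j-1}^{(1)}=\sum_kc_{ijk}t^k$, and define $V_{ij}=\sum_kx_{ijk}t^k$ by
\begin{equation}\label{recipe}
x_{ijk}=\begin{cases}
\displaystyle(-1)^{j-i}\,\frac{\cM(\delta_1,\dots,\widehat{\delta_i},\dots,\delta_j)}{\cM(\delta_1,\dots,\delta_{j-1})},&\text{if $k=0$,}\\[12pt]
\text{any root of }x-x^q=c_{ijk},&\text{if $1\le k\le N_{ij}$,}\\[6pt]
\displaystyle\sum_{n\ge0}c_{ijk}^{q^n},&\text{if $k>N_{ij}$.}
\end{cases}
\end{equation}
Then the series in \eqref{recipe} converge, each $V_{ij}$ converges at $t=T$, and
\begin{equation}\label{periods}
\omega_1=T\log_\phi(\delta_1),\qquad\omega_j=-\sum_{i<j}V_{ij}(T)\,\omega_i\quad(2\le j\le r)
\end{equation}
is a reduced basis of $\La$ with $e_\phi(\omega_j/T)=\delta_j$. The $q^M$ choices of roots give each such basis exactly once.
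\end{theorem}

\begin{proof}
First take a lift $\omega$, and define the $V_{ij}$ by \eqref{Vdef}. They satisfy \eqref{recipe}. For $k=0$ this is \eqref{cramer}, and for $1\le k\le N_{ij}$ it is Lemma~\ref{AS}. For $k>N_{ij}$, the element $x=x_{ijk}$ has negative degree by Proposition~\ref{size}, so the series $\sum(x-x^q)^{q^n}$ converges to $x$.

Since $\deg(\omega_1/T)<d_1$, we have $\omega_1=T\log_\phi(\delta_1)$. Now take $m=0$ in \eqref{Vdef}, multiply by $T-t$, and set $t=T$. By \eqref{feq} and Proposition~\ref{size} we obtain the rest of \eqref{periods}.

It remains to show that every choice of roots comes from a lift. Suppose that the chosen $V_{ih}$ with $h<j$ are those of a lift $\omega$. They depend only on $\omega_1,\dots,\omega_{j-1}$. By Lemma~\ref{lift}(iii) we may replace $\omega_j$ by
\[
\omega_j+\sum_{i<j}a_i\omega_i,\qquad a_i\in T\A,\quad\deg a_i\le N_{ij}.
\]
This replaces $f_j$ by $f_j+\sum a_i(t)f_i$, and hence $V_{ij}$ by $V_{ij}-a_i(t)$. The roots of $x-x^q=c$ form a coset of $\F_q$, so each choice allowed by \eqref{recipe} at stage $j$ is obtained from exactly one tuple $(a_i)$. The theorem follows by induction on $j$.
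\end{proof}

\begin{corollary}\label{field}
Let $L$ be a complete subfield of $\C_\infty$ containing $\K_\infty(\phi[T])$. Then $L(\La)$ is generated over $L$ by the $M$ roots $x_{ijk}$ with $1\le k\le N_{ij}$.
\end{corollary}

\begin{proof}
The $A_i$ lie in $L$, so the $W_k$ have coefficients in $L$. Finite extensions of $L$ are complete. Thus \eqref{recipe} and \eqref{periods} give one inclusion, and \eqref{cramer} gives the other.
\end{proof}

\begin{remark}
Since $f_1=W_1$ and $f_j=-\sum_{i<j}V_{ij}f_i$, the theorem also gives the matrix $\Upsilon$, and with it the quasi-periods $f_j^{(m)}(T)$ for $1\le m\le r-1$ (see \cite[\S4.2]{Pellarin08}). It applies as well to Drinfeld modules over general coefficient rings, because restriction to a subring $\F_q[T]$ changes neither the exponential nor the lattice.
\end{remark}

\section{An expression in terms of the coefficients}
Suppose that the Newton polygon of $\phi_T$ has $r$ edges, or equivalently that $d_1<\dots<d_r$. In rank two this is the condition $v(\jmath)<-q$, under which \cite[Thm.~6.3]{EP13} expresses one period analytically in terms of a torsion point. We obtain all the periods without knowing any torsion point in advance. For $n\ge k-1$ set
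\[
H_{k,n}:=\det\bigl(b_{n+l-m}^{(m)}\bigr)_{0\le m,l\le k-1}.
\]
By \eqref{bn} this is an explicit rational function of $t$, $T$ and $A_1,\dots,A_r$.

\begin{theorem}\label{coeff}
Suppose that the Newton polygon of $\phi_T$ has $r$ edges. For $1\le k\le r$ choose any $w_k$ with
\[
w_k^{q-1}=\lim_{n\to\infty}\frac{H_{k,n}(0)^q}{H_{k,n+1}(0)},\qquad\text{and set}\qquad W_k=w_k\lim_{n\to\infty}\frac{H_{k,n}(t)}{H_{k,n}(0)}.
\]
These limits exist. Define $R_j$ and $V_{ij}$ by \eqref{R} and \eqref{recipe}, but let $x_{ij0}$ be any root of $x-x^q=c_{ij0}$. Then \eqref{periods}, with $\delta_1=w_1$, is a reduced basis of $\La$.
\end{theorem}

\begin{proof}
Take any reduced basis of $\phi[T]$ and a lift. By Lemma~\ref{dual} we have $b_{n+l-m}^{(m)}=\sum_if_i^{(m)}\zeta_i^{(n+l)}$. With the notation of the proof of Theorem~\ref{det}, the Cauchy--Binet formula gives
\[
H_{k,n}=\sum_JF_J\,\cM(\zeta_{i_1},\dots,\zeta_{i_k})^{(n)}.
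\]
Put $\kappa=\cM(\eta_{10},\dots,\eta_{k0})$. By \eqref{etasize} and Lemma~\ref{moore} we have $\deg(\cM(\zeta_1,\dots,\zeta_k)/\kappa-1)<0$. The degrees $-\Psi(d_i)$ of the $\zeta_i$ are strictly decreasing, so $\deg\cM(\zeta_{i_1},\dots,\zeta_{i_k})<\deg\kappa$ for $J\ne J_0$. Therefore
\[
\kappa^{-q^n}H_{k,n}\longrightarrow F_{J_0}=\cM(f_1,\dots,f_k).
\]
The two limits are thus $F_{J_0}(0)^{q-1}$ and $F_{J_0}/F_{J_0}(0)$. After multiplying the $\omega_j$ by suitable elements of $\F_q^*$, we have $W_k=\cM(f_1,\dots,f_k)$ for all $k$, and in particular $w_1=\delta_1$. The proof of Theorem~\ref{main} now applies with $a_i\in\A$ in place of $a_i\in T\A$. These substitutions keep the basis reduced and do not change the $W_k$.
\end{proof}

\begin{example}
For the Carlitz module we have $H_{1,n}=b_n$ and $b_n(0)=(-1)^nT^{-1-q-\dots-q^n}$. So $w_1^{q-1}=-T$ and $W_1=w_1\prod_{n\ge0}(1-t/T^{q^n})^{-1}$. By \eqref{feq} we recover the product $\omega_1=Tw_1\prod_{n\ge1}(1-T^{1-q^n})^{-1}$.
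\end{example}

\section{The second period in rank two}
Let $\phi_T=T+A\tau+B\tau^2$ and $\jmath=A^{q+1}/B$. We consider the range $v(\jmath)\le-q^2$, in which \cite[Thm.~5.3]{EP13} gives only one period. Here the Artin--Schreier equations can be replaced by ones whose right sides involve no limits.

\begin{theorem}\label{ranktwo}
Suppose that $q^{N+1}\le\deg\jmath<q^{N+2}$ for an integer $N\ge1$, and let $\delta_1,\delta_2$ be a reduced basis of $\phi[T]$. Then $M=N$. Write
\[
\frac tT\prod_{n=1}^N\Bigl(1-\frac t{T^{q^n}}\Bigr)=\sum_{k=1}^{N+1}\varepsilon_kt^k,
\]
and for $1\le k\le N$ let $x_k$ be any root of $x^q-x=\varepsilon_k\delta_2/\delta_1$. Then $\La$ is generated by $\omega_1=T\log_\phi(\delta_1)$ and
\begin{equation}\label{counter}
\lim_{n\to\infty}\Bigl(T\sum_{m=0}^{n-1}\beta_m\delta_2^{q^m}-\omega_1\sum_{k=1}^NT^kx_k^{q^n}\Bigr).
\end{equation}
For $L$ as in Corollary~\ref{field} we have $L(\La)=L(x_1,\dots,x_N)$.
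\end{theorem}

\begin{proof}
Put $u=\delta_2/\delta_1$, $s=d_2-d_1$ and $\psi(s)=\int_0^sq^{\lfloor y\rfloor}dy$. The Newton polygon and Lemma~\ref{lift}(ii) give
\[
\frac{\deg\jmath-q}{q^2-q}=\deg u=\psi(s).
\]
As $\psi(k)=(q^k-1)/(q-1)$ for integers $k\geq 0$, the hypothesis says that $\lfloor s\rfloor=N$.

Fix a lift, and put $\Omega=\prod_{n\ge1}(1-t/T^{q^n})$. From \eqref{feq} we get $BW_2^{(1)}=(T-t)W_2$. Iterating this relation and using $\deg(W_2/W_2(0)-1)<0$, we find $(T-t)W_2=TW_2(0)/\Omega$. By Lemma~\ref{dual} and Cramer's rule, $\zeta_1=f_2^{(1)}/((T-t)W_2)$. So Lemma~\ref{X}(i) becomes
\[
X_{12}^{(1)}-X_{12}=\frac{ut\,\Omega}T\cdot\frac{(f_2/\delta_2)^{(1)}}{1-u^{1-q}}.
\]
We simplify the right side modulo series of negative degree. Since $\psi(s)=1+q\psi(s-1)$, we have
\[
\deg\bigl((f_2/\delta_2)^{(1)}-1\bigr)=-q\bigl(\psi(s)-\psi(s-1)\bigr)=-(q-1)\deg u-1.
\]
The first fraction has degree $\deg u-1$, so the second may be replaced by $1$. As $\deg u<\psi(N+1)<q^{N+1}$, we may omit the factors of $\Omega$ with $n>N$. We may also omit the term $u\varepsilon_{N+1}t^{N+1}$, because $\deg\varepsilon_{N+1}=-\psi(N+1)$. What remains is $u\sum_{k\le N}\varepsilon_kt^k$. Hence
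\begin{equation}\label{X12}
X_{12}=\sum_{k=1}^Nx_kt^k+a(t)+h_1,\qquad X_{22}=1+h_2,
\end{equation}
where $a\in\F_q[t]$ and $\deg h_1,\deg h_2<0$. The second formula is Lemma~\ref{X}(iii).

The coefficients of $h_i$ have the same degrees as those of $h_i^{(1)}-h_i$, which differs from $t\zeta_i\delta_2$ by a polynomial. By \eqref{etasize} there is $\epsilon>0$ such that the coefficient of $t^k$ in $h_i$ has degree at most $-\epsilon(k+1)$ for all $k$. Thus $h_i^{(n)}(T)\to0$. Multiplying Lemma~\ref{X}(ii) by $T-t$ and setting $t=T$, we obtain for large $n$
\[
T\sum_{m=0}^{n-1}\beta_m\delta_2^{q^m}=\omega_1X_{12}^{(n)}(T)+\omega_2X_{22}^{(n)}(T).
\]
So the limit \eqref{counter} is $\omega_2+a(T)\omega_1$, which generates $\La$ together with $\omega_1$.

This also shows that $\La\subset L(x_1,\dots,x_N)$. Conversely, $X_{12}$ and $h_1-h_1^{(1)}$ have coefficients in $L(\La)$. The same is then true of $h_1=\sum_n(h_1-h_1^{(1)})^{(n)}$, and \eqref{X12} gives $x_k\in L(\La)$.
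\end{proof}

\begin{remark}
By Artin--Schreier theory, $\Gal(L(\La)/L)$ is dual to the image of $\sum_{k\le N}\F_q\varepsilon_ku$ in $L/\{y^p-y:y\in L\}$. This description does not require the valuation of $\jmath$ to be prime to $p$, as is assumed in \cite{AH}.
\end{remark}

\begin{example}
Let $q=3$, $y^2=T^3-T-1$ and $\phi_T=T+y(T^3-T)\tau+\tau^2$. This is the example of Thakur examined in \cite[\S7]{EP13}, where $\log_\phi$ fails to converge on all of $\phi[T]$. Here $\deg\jmath=18$, so $N=1$. If $x^3-x=\delta_2/(T\delta_1)$, then a second generator of $\La$ is
\[
T\lim_{n\to\infty}\Bigl(\sum_{m=0}^{n-1}\beta_m\delta_2^{3^m}-\omega_1x^{3^n}\Bigr).
\]
\end{example}

\section{Optimality and the degree of the period field}
Let $L$ be a complete field containing $\K_\infty(\phi[T])$. By Corollary~\ref{field}, $L(\La)/L$ is finite and separable. It is normal, since $e_\phi$ has coefficients in $L$. Its automorphisms permute the lifts of a given reduced basis, so Lemma~\ref{lift}(iii) gives an embedding
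\[
\Gal(L(\La)/L)\hookrightarrow G.
\]
This is a special case of the embedding in \cite[\S1]{Gekeler}. In this section we determine how large the image can be. By Remark~\ref{dj}, fixing the Newton polygon amounts to fixing the rational numbers $d_1\le\dots\le d_r$.

We first treat the generic module with a given polygon, which is defined over a complete extension of $\C_\infty$.

\begin{theorem}\label{generic}
For any rational numbers $d_1\le\dots\le d_r$ there are a complete valued field $L\supset\C_\infty$ and a Drinfeld module over $L$ with these invariants such that $\phi[T]\subset L$ and $\Gal(L(\La)/L)=G$. Any procedure that obtains a basis of this lattice from $\phi[T]$ by field operations, limits, and adjunction of roots of polynomials of degree at most $q$ adjoins at least $M$ roots.
\end{theorem}

\begin{proof}
Let $\omega_1,\dots,\omega_r$ be indeterminates, and let $E$ be the completion of $\C_\infty(\omega_1,\dots,\omega_r)$ for the Gauss valuation with $\deg\omega_i=d_i$. Then $\omega$ is a reduced basis of the lattice $\La=\bigoplus\A\omega_i$. The substitutions $\omega\mapsto\omega g$, for $g\in G$, do not increase the degree of any polynomial. As they form a group, they are isometries and extend to $E$. The fixed field $L$ is complete. It contains the coefficients of $e_\La$ and the points $e_\La(\omega_j/T)$. Since $G$ acts faithfully on $\La$, we have $E=L(\La)$, with Galois group $G$.

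A finite extension of $L$ is closed under limits. So a procedure that adjoins $m$ roots stays inside a field of degree at most $q^m$ over $L$, whereas $[L(\La):L]=q^M$.
\end{proof}

Over local fields the only obstruction to the value $q^M$ is that unramified extensions are cyclic. Let $M'$ be the number of integer triples $(i,j,k)$ with $1\le k<d_j-d_i$. Let $\rho$ be the largest number of distinct values among the $d_i$ that lie in one class modulo $\Z$, and let $p^a$ be the least power of $p$ with $p^a\ge\rho$.

\begin{theorem}\label{local}
Fix rational numbers $d_1\le\dots\le d_r$. Let $L$ range over the finite extensions of $\K_\infty$, and $\phi$ over the Drinfeld modules with these invariants and with $\phi[T]\subset L$. Then
\[
\max\,[L(\La):L]=p^aq^{M'}.
\]
In particular, the maximum is $q^M$ if no difference $d_j-d_i$ is a positive integer, and it exceeds $1$ whenever $M>0$.
\end{theorem}

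\begin{proof}
\textbf{Step 1: the upper bound.} For $g\in G$ let $\bar g_{ij}$ be the coefficient of $T^{d_j-d_i}$ in $g_{ij}$, taken to be zero if $d_j-d_i\notin\Z$. Then $g\mapsto\bar g$ is a homomorphism to $\GL_r(\F_q)$ with kernel of order $q^{M'}$. Its image consists of the matrices $I+Y$ with $Y_{ij}=0$ unless $d_j-d_i$ is a positive integer. We always have $Y^\rho=0$, and $Y^{\rho-1}\ne0$ for some $Y$. So the largest order of an element of the image is $p^a$.

Since $\Gal(L(\La)/L)$ is a $p$-group, its inertia subgroup is wild. An element $\sigma$ of this subgroup therefore satisfies $\deg(\sigma\omega_j-\omega_j)<d_j$ for all $j$, and so lies in the kernel. Hence the image of the Galois group in $\GL_r(\F_q)$ is cyclic, and the bound follows.

\textbf{Step 2: the unramified part.} Choose $\bar g$ of order $p^a$. Let $k=\F_{q^r}$, and let $k'/k$ have degree $p^a$. By the normal basis theorem, $k'$ is free of rank $r$ over $\F_q[\Gal(k'/k)]$, so it contains every $r$-dimensional representation of this group over $\F_q$. Thus there is a row $\theta=(\theta_1,\dots,\theta_r)$ of $\F_q$-independent elements of $k'$ on which the Frobenius of $k'/k$ acts by $\theta\mapsto\theta\bar g$. They generate $k'$ over $k$.

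Choose $n\geq 1$ with all $nd_i\in\Z$, and set $L_0=k((T^{-1/n}))$ and $\omega_i^0=\theta_iT^{d_i}$. The $\omega_i^0$ are orthogonal over $\K_\infty$, and they remain so if some of them are changed by elements of smaller degree. The absolute Galois group of $L_0$ acts on them through $G$.

We construct finite purely inseparable extensions $L_0\subset L_1\subset\dots\subset L_r$, whose absolute Galois groups we identify, and elements $\omega_j$ separable over $L_j$ such that
\begin{equation}\label{ind}
\deg(\omega_j-\omega_j^0)<d_j,\qquad\sigma\omega_j-\omega_j\in T\La_{j-1}\quad\text{for all }\sigma.
\end{equation}
Here $\La_j=\A\omega_1+\dots+\A\omega_j$. Setting $E_j=k'L_j(\La_j)$ and $U_j=\{\la\in\La_{j-1}:\deg\la<d_j-1\}$, we shall also arrange that
\begin{equation}\label{indeg}
[E_j:L_j]=\#U_j\cdot[E_{j-1}:L_{j-1}].
\end{equation}

\textbf{Step 3: the choice of $\omega_j$.} Suppose this has been done up to $j-1$. By \eqref{ind}, the function $e=e_{\La_{j-1}}$ has coefficients in $L_{j-1}$. Put $z_0=\omega_j^0/T$. By Lemma~\ref{lift}(i), $\deg e(z_0)=\Psi_{j-1}(d_j-1)$, which lies in $\frac1n\Z$. Each $\sigma z_0-z_0$ is the sum of an element of $\La_{j-1}$ and an element of degree less than $d_j-1$. So $\deg(\sigma e(z_0)-e(z_0))<\deg e(z_0)$. The residue of $e(z_0)T^{-\deg e(z_0)}$ is therefore in $k$, and there is $\xi\in L_0$ with $\deg(e(z_0)-\xi)<\deg\xi$.

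Let $\pi_0$ and $\Pi_0$ be uniformizers of $L_{j-1}$ and $E_{j-1}$. Since the extension is separable, $d\pi_0/d\Pi_0$ has finite order $D$ in $\Pi_0$. Choose $m$ with $p^m>2(D+1)$, and put
\[
L_j=L_{j-1}^{1/p^m},\qquad E'=L_jE_{j-1}=E_{j-1}^{1/p^m},\qquad\pi=\pi_0^{1/p^m},\qquad\Pi=\Pi_0^{1/p^m}.
\]
Apply Lemma~\ref{lift}(i) to a preimage of $\xi(1+\pi)-e(z_0)$ of least degree. This gives $z$ with
\[
e(z)=\xi(1+\pi),\qquad\deg(z-z_0)<d_j-1.
\]
As $e$ has derivative $1$, the Weierstrass preparation theorem shows that $z$ is separable over $L_j$. Its conjugates lie in $z+\La_{j-1}$, so $\omega_j=Tz$ satisfies \eqref{ind}.

\textbf{Step 4: the degree.} The field $E'$ contains $z_0$ and $\La_{j-1}$. So the conjugates of $z$ over $E'$ form a coset of a subgroup $U$ of $U_j$, and \eqref{indeg} amounts to $U=U_j$. Suppose that $U\ne U_j$. Then there is an $\F_q$-linear form $\chi$ on $\La_{j-1}$, nonzero on $U_j$, such that $\Tr_{\F_q/\F_p}\circ\chi$ vanishes on $U$. Apply Lemma~\ref{eta} to $\La_{j-1}$, and put
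\[
y=g_\chi(z)+g_\chi(z)^p+\dots+g_\chi(z)^{q/p},\qquad c=\eta(\chi)\xi\in E_{j-1}.
\]
Then $y$ is Galois invariant over $E'$, so $y\in E'$. We have $y-y^p=c(1+\pi)$, and $\deg c>0$ because $m(\chi)<d_j-1$.

Let $w$ be the order in $\Pi$. Then $c$ is a $p$-th power in $E'$, with $w(c)\le-p^m$ and $w(y)=w(c)/p$. Differentiation gives $dy/d\Pi=c\,d\pi/d\Pi$, where $w(d\pi/d\Pi)=D$. Hence
\[
w(c)+D\ge w(c)/p-1,
\]
which contradicts $p^m>2(D+1)$. This proves \eqref{indeg}.

Finally take $L=L_r$ and $\La=\La_r$. By \eqref{ind} the basis $\omega$ is reduced, the associated module $\phi$ is defined over $L$, and $\phi[T]\subset L$. The residue of $\omega_iT^{-d_i}$ is $\theta_i$, so $L(\La)$ contains $k'$ and equals $E_r$. Its degree over $L$ is $p^a\prod_j\#U_j=p^aq^{M'}$.
\end{proof}

We end with the exact order of growth of the degree, whose unboundedness was proved in \cite{Maurischat} and \cite{Gekeler}. Let $h=\deg(\delta_r/\delta_1)$ be the difference between the extreme slopes of the Newton polygon.

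\begin{proposition}
For $L$ as in Corollary~\ref{field} we have
\[
[L(\La):L]\le q^{r(r-1)/2}\max(1,h)^{r-1}.
\]
For each $r\ge2$ there are modules with $\phi[T]\subset\K_\infty$ and $h$ arbitrarily large such that $[\K_\infty(\La):\K_\infty]\ge(h/2)^{r-1}$.
\end{proposition}

\begin{proof}
By \eqref{Psi} we have $q^M=\prod_{j\geq 2}\nu(d_j-1)$. If $d_j-d_1<1$, the $j$-th factor is $1$. Otherwise
\[
h\ge\int_{d_j-2}^{d_j-1}\nu(y)\,dy\ge\nu(d_j-2)\ge q^{1-j}\nu(d_j-1).
\]
This proves the upper bound.

For the examples, let $\Psi_1$ and $\eta_k=\eta_{1k}\in\K_\infty$ be attached to the lattice $\A$. Then $-\deg\eta_k=\Psi_1(k)=q+\dots+q^k$ is divisible by $p$. For large $N$ choose integers
\[
\Psi_1(N-1)<m_2<\dots<m_r<\Psi_1(N),
\]
prime to $p$, such that the numbers $m_j-\Psi_1(k)$ with $0\le k<N$ are all distinct. This is possible because the interval has length $q^N$, and at each choice at most $rN^2$ values prime to $p$ are excluded. Let $z_j$ have least degree with $e_\A(z_j)=T^{m_j}$. The degrees of the $z_j$ are distinct and lie strictly between $N-1$ and $N$. So $1,Tz_2,\dots,Tz_r$ have distinct degrees modulo $\Z$, and they form a reduced basis of a lattice $\La$. The conjugates of $z_j$ over $\K_\infty$ lie in $z_j+\A$, and hence $\phi[T]\subset\K_\infty$. Also $h=m_r+1\le2q^N$.

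By Lemma~\ref{eta}, $\K_\infty(\La)$ contains a root of each equation $x-x^q=\eta_kT^{m_j}$ with $0\le k<N$ and $2\le j\le r$. Every nontrivial $\F_q$-combination of the right sides has positive degree prime to $p$, so it is not of the form $y-y^p$ with $y\in\K_\infty$. By Artin--Schreier theory these roots generate an extension of degree $q^{N(r-1)}\ge(h/2)^{r-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} G.~W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem{AH} T. Asayama and M. Huang, \emph{Ramification of Tate modules for rank $2$ Drinfeld modules}, arXiv:2204.13275.

\bibitem{Carlitz} L. Carlitz, \emph{On certain functions connected with polynomials in a Galois field}, Duke Math. J. \textbf{1} (1935), 137--168.

\bibitem{Chen} Y.-T. Chen, \emph{On Furusho's analytic continuation of Drinfeld logarithms}, arXiv:2210.05277.

\bibitem{EP13} A. El-Guindy and M.~A. Papanikolas, \emph{Explicit formulas for Drinfeld modules and their periods}, J. Number Theory \textbf{133} (2013), 1864--1886; arXiv:1112.5378.

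\bibitem{EP14} A. El-Guindy and M.~A. Papanikolas, \emph{Identities for Anderson generating functions for Drinfeld modules}, Monatsh. Math. \textbf{173} (2014), 471--493.

\bibitem{Ferraro} G.~H. Ferraro, \emph{A duality result about special functions in Drinfeld modules of arbitrary rank}, arXiv:2303.11468.

\bibitem{Furusho} H. Furusho, \emph{Analytic continuation of multiple polylogarithms in positive characteristic}, arXiv:2011.00142.

\bibitem{Gekeler} E.-U. Gekeler, \emph{On the field generated by the periods of a Drinfeld module}, arXiv:1905.11432.

\bibitem{Goss} D. Goss, \emph{Basic Structures of Function Field Arithmetic}, Springer, Berlin, 1996.

\bibitem{KP} C. Khaochim and M.~A. Papanikolas, \emph{Effective rigid analytic trivializations for Drinfeld modules}, Canad. J. Math. \textbf{75} (2023), 713--742.

\bibitem{Maurischat} A. Maurischat, \emph{On field extensions given by periods of Drinfeld modules}, arXiv:1902.10380.

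\bibitem{Pellarin08} F. Pellarin, \emph{Aspects de l'ind\'ependance alg\'ebrique en caract\'eristique non nulle}, S\'eminaire Bourbaki, Ast\'erisque \textbf{317} (2008), 205--242.

\bibitem{Pellarin12} F. Pellarin, \emph{Values of certain $L$-series in positive characteristic}, Ann. of Math. (2) \textbf{176} (2012), 2055--2093.

\bibitem{Poonen} B. Poonen, \emph{Fractional power series and pairings on Drinfeld modules}, J. Amer. Math. Soc. \textbf{9} (1996), 783--812.

\end{thebibliography}
\end{document}
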